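\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\let\epsilon\varepsilon
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{Minimizing $K_r+I_r$ in graphs with fixed edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $r\ge4$, we determine the asymptotically smallest proportion of
$r$-sets that induce a clique or an independent set, for all edge densities
in an infinite sequence of intervals. These intervals start at the points
$1/k$ with $k\ge r$. The unique optimal structure consists of $k$ cliques,
two of which are joined by a quasirandom bipartite graph. The proof rests on
an extension of Goodman's inequality from triangles to all cliques. For
densities $\rho$ with $1/r\ll\rho\ll1$, we determine the logarithm of the
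minimum within a factor $2+o(1)$.
\end{abstract}

MSC2020 05C35, 05C55

\section{Introduction}

For a graphon $W$, let $\rho(W)$ be its edge density. Let $t(K_r,W)$ and
$t(I_r,W)$ be the probabilities that the $W$-random graph on $r$ vertices is
complete and empty, respectively. Put
\[
 \Psi_r(W)=t(K_r,W)+t(I_r,W),\qquad
 m_r(\rho)=\min\{\Psi_r(W):\rho(W)=\rho\}.
\]
Thus $m_r(\rho)$ is the smallest limiting proportion of cliques and
independent sets among the $r$-sets of large graphs with edge density
$\rho+o(1)$. Since $m_r(\rho)=m_r(1-\rho)$, we consider only $\rho\le1/2$.

Goodman~\cite{Goodman} proved that $m_3(\rho)=\rho^2+(1-\rho)(1-2\rho)$.
Erd\H os~\cite{Erdos} conjectured that the random graph of density $1/2$
minimizes $\Psi_r$ for every $r$, and Thomason~\cite{Thomason} disproved this
for all $r\ge4$. For a single summand the problem is solved:
Razborov~\cite{Razborov}, Nikiforov~\cite{Nikiforov} and
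Reiher~\cite{Reiher} found the minimum of $t(I_r,W)$ at every edge density.
Recently, Balogh, Grzesik, Lidick\'y, Molla, Mubayi and Volec~\cite{BGLMMV}
found the \emph{maximum} of $\Psi_r$ at every edge density. For the minimum
they gave a numerical plot when $r=4$, and noted that its exact value is not
known.

We determine $m_r$ on infinitely many intervals, for every $r\ge4$. Let
$T_k$ be the graphon of $k$ disjoint cliques of equal measure. Let
$W_k(x,p)$ consist of two cliques of measure $x$ and $k-2$ cliques of measure
$z=(1-2x)/(k-2)$, with the constant value $p$ between the first two cliques
and the value $0$ between all other pairs. Its edge density is
$2(1+p)x^2+(k-2)z^2$, and
\begin{align*}
 \Psi_r(W_k(x,p))={}&(k-2)z^r+x^r\sum_{a=0}^r\binom ra p^{a(r-a)}\\
 &+r!\left[\binom{k-2}{r}z^r+2\binom{k-2}{r-1}xz^{r-1}
 +(1-p)\binom{k-2}{r-2}x^2z^{r-2}\right].
\end{align*}

\begin{theorem}\label{thm:main}
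For all integers $k\ge r\ge4$ there is $\delta_0>0$ such that, whenever
$1/k\le\rho\le1/k+\delta_0$,
\[
 m_r(\rho)=\min\bigl\{\Psi_r(W_k(x,p)):\rho(W_k(x,p))=\rho\bigr\}.
\]
The graphon attaining $m_r(\rho)$ is unique up to weak isomorphism, and it
has $0<p<1$ when $\rho>1/k$.
\end{theorem}

The density determines $p$ from $x$, so this is the minimum of an explicit
rational function of one variable. The maximizers in~\cite{BGLMMV} are
$0$--$1$ valued, whereas these minimizers necessarily contain a quasirandom
part when $\rho>1/k$.

The first step is an extension of Goodman's inequality. Put $\rho_4=1/4$,
$\rho_5=1/5$, and $\rho_r=1/(r-1)$ for $r\ge6$.

\begin{theorem}\label{thm:goodman}
If $r\ge4$ and $W$ is a graphon with edge density $\rho\in(0,\rho_r]$, then
\[
 \Psi_r(W)\ge\rho^{r-1}+\prod_{i=1}^{r-1}(1-i\rho).
\]
Equality holds if and only if $\rho=1/k$ for an integer $k$ and $W$ is weakly
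isomorphic to $T_k$.
\end{theorem}

For example, $m_4(1/4)=7/64$ and $m_4(1/5)=1/5$, in agreement with the
numerical values in~\cite{BGLMMV}.

For $2\le k\le r-2$ the graphon $T_k$ is not optimal. Indeed, give the
off-diagonal blocks of $T_{k+1}$ the value $k^{-2}$. The resulting graphon
has edge density $1/k$, no independent $r$-sets, and clique density at most
$(k+1)^{1-r}+k^{2(1-r)}<k^{1-r}$. Hence, for $r\ge6$ and $k\ge2$, the graphon
$T_k$ is optimal exactly when $k\ge r-1$.

For larger densities we estimate the exponent of $m_r$. Here it costs nothing
to allow different sizes, so let $m_{s,r}(\rho)$ be the minimum of
$t(K_s,W)+t(I_r,W)$ at edge density $\rho$. Logarithms are natural.

\begin{theorem}\label{thm:exponent}
Suppose that $\rho\to0$, $\rho r\to\infty$ and $s\ge r$, and put
$L=s/(\rho r)$. Then
\[
 (1-o(1))\,\rho rs\log L\le\log\frac1{m_{s,r}(\rho)}
 \le(1+o(1))\,\rho rs\log\frac L\rho.
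\]
In particular,
$\rho^{(2+o(1))\rho r^2}\le m_r(\rho)\le\rho^{(1-o(1))\rho r^2}$.
\end{theorem}

The two bounds agree asymptotically when $\log(s/r)\gg\log(1/\rho)$.
Theorem~\ref{thm:exponent} adapts two existing ideas: the exchange argument
of Erd\H os and Szemer\'edi~\cite{ESzem}, and the recent Ramsey construction
of Brada\v c~\cite{Bradac}.

These results fall short of determining the whole function $m_r$. The
intervals in Theorem~\ref{thm:main} are short, and we do not estimate their
lengths. We do not decide whether $T_{r-1}$ is optimal for $r\in\{4,5\}$, we
do not close the factor $2$ in Theorem~\ref{thm:exponent}, and we obtain
nothing new at $\rho=1/2$.

\medskip
\noindent{\bf Generative AI statement:}
The arguments and the text were produced by an AI model. No proof depends on
a computer calculation.

\subsection{Tools}

We use the compactness of the space of graphons in the cut distance and the
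continuity of subgraph densities; see~\cite{Lovasz}. We write
$d(x)=\int_0^1W(x,y)\,\mathrm dy$ for the degree of $x$, and $|X|$ for the
measure of a set $X\subseteq[0,1]$. The $j$th elementary symmetric polynomial
is denoted by $\sigma_j$, and $(k)_j=k(k-1)\cdots(k-j+1)$.

If a graphon has average $p$ between two disjoint sets, then the density of
$K_{a,b}$ between these sets is at least $p^{ab}$. This follows from two
applications of Jensen's inequality. We also use Tur\'an's theorem and the
following bound.

\begin{theorem}[Erd\H os and Szekeres~\cite{ESzek}]\label{thm:ramsey}
A graph with no clique of order $s$ and no independent set of order $j+1$ has
fewer than $\binom{s+j-1}{j}$ vertices.
\end{theorem}

Two optimization problems are solved in Section~\ref{sec:opt}, and the
elementary calculations are collected in Section~\ref{sec:calc}.

\section{Proof of Theorem~\ref{thm:goodman}}

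Let
\[
 P(x)=\iint W(x,y)W(x,z)(1-W(y,z))\,\mathrm dy\,\mathrm dz,\qquad
 D=\int_0^1\bigl(P(x)+2(d(x)-\rho)^2\bigr)\,\mathrm dx.
\]
We bound both summands of $\Psi_r$ in terms of $D$, and show that a positive
value of $D$ creates more independent sets than it can destroy cliques.

For independent sets we use the recursion of Moon and Moser~\cite{MM},
retaining the error term in its first step. Write $N_i=t(I_i,W)$. Let $E_i$
be the probability that $\{i,i+1\}$ is the only edge of the $W$-random graph
on $\{1,\dots,i+1\}$. Then
\[
 N_2=N_3+2E_2+\int P(x)\,\mathrm dx,\qquad
 N_3+E_2=\int(1-d(x))^2\,\mathrm dx.
\]
Eliminating $E_2$ gives $N_3=(1-\rho)(1-2\rho)+D$. For every $i\ge2$ we have
$N_i\ge N_{i+1}+iE_i$, and the Cauchy--Schwarz inequality gives
$N_i^2\le N_{i-1}(N_{i+1}+E_i)$. Therefore, as long as $N_i>0$,
\[
 (i-1)\frac{N_{i+1}}{N_i}\ge i\,\frac{N_i}{N_{i-1}}-1.
\]
Since $\rho\le1/(r-1)$, induction yields
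\[
 \frac{N_{i+1}}{N_i}\ge1-i\rho+\frac{iD}{2(1-\rho)}
 \qquad(2\le i\le r-1).
\]
Multiply these inequalities and discard the non-negative terms of degree at
least two in $D$. We obtain
\begin{equation}\label{eq:indep}
 t(I_r,W)\ge\prod_{i=1}^{r-1}(1-i\rho)+a_r(\rho)D,
 \qquad\text{where}\quad
 a_r(\rho)=\frac12\sum_{i=2}^{r-1}i
 \prod_{\substack{2\le j\le r-1\\ j\ne i}}(1-j\rho).
\end{equation}

For cliques, put $m=r-1$ and $b=\binom m2$. Fix $x$, and write $d(x)=\rho u$
and $P(x)=d(x)^2v$ with $u\ge0$ and $v\in[0,1]$. By the union bound, the
probability that $m$ random points form a clique with $x$ is at least
$\rho^mu^m\max\{0,1-bv\}$. By Lemma~\ref{lem:pointwise}, this is at least
\[
 \rho^m+m\rho^{m-1}(d(x)-\rho)
 -\tfrac54b\rho^{m-2}\bigl(P(x)+2(d(x)-\rho)^2\bigr).
\]
Integration over $x$ gives
\begin{equation}\label{eq:clique}
 t(K_r,W)\ge\rho^{r-1}-\frac54\binom{r-1}2\rho^{r-3}D.
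\end{equation}
Lemma~\ref{lem:coefficient} states that
$a_r(\rho)\ge\frac43\binom{r-1}2\rho^{r-3}$. Adding~\eqref{eq:indep}
and~\eqref{eq:clique} proves the inequality, and shows that it is strict
unless $D=0$.

Suppose that $D=0$. Then almost every degree equals $\rho$. Also, for almost
every $(x,y)$ with $W(x,y)>0$, both $W(x,\cdot)(1-W(y,\cdot))$ and
$W(y,\cdot)(1-W(x,\cdot))$ vanish almost everywhere. So the rows of $x$ and
$y$ are equal and $0$--$1$ valued. Thus almost every row is the indicator of
a set of measure $\rho$, and almost all points of this set have that same
row. Up to null sets, two such sets are equal or disjoint, and together they
cover $[0,1]$. Hence $1/\rho$ is an integer $k$ and $W$ is weakly isomorphic
to $T_k$. Conversely, $T_k$ attains equality.\qed

\section{Proof of Theorem~\ref{thm:main}}

Fix $k\ge r\ge4$, and set
\[
 \lambda=\frac{r!}{2}\binom{k-2}{r-2}k^{2-r}=\binom r2(k-2)_{r-2}k^{2-r},
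 \qquad \cL(W)=\Psi_r(W)+\lambda\rho(W).
\]
At a fixed edge density, minimizing $\Psi_r$ is the same as minimizing $\cL$.
The constant $\lambda$ is chosen so that adding edges between the cliques of
$T_k$ leaves $\cL$ unchanged to first order.

\paragraph{Graphons covered by $k$ cliques.}
Suppose first that $W=1$ on each $V_i\times V_i$, where $V_1,\dots,V_k$
partition $[0,1]$ into sets of positive measure. Write
\[
 x_i=|V_i|=\frac1k+y_i,\qquad w_{ij}=\int_{V_i\times V_j}W\quad(i<j),\qquad
 |w|=\sum_{i<j}w_{ij}.
\]
Then $\sum_iy_i=0$ and $\rho(W)=1/k+\|y\|^2+2|w|$. Let $x^{ij}$ be the vector
$x$ without its $i$th and $j$th entries. Counting only the cliques that meet
at most two parts gives
\begin{equation}\label{eq:twoparts}
 t(K_r,W)\ge\sum_ix_i^r+\sum_{i<j}\sum_{a=1}^{r-1}\binom ra x_i^ax_j^{r-a}
 \left(\frac{w_{ij}}{x_ix_j}\right)^{a(r-a)}.
\end{equation}
An independent set meets each part at most once, so the union bound gives
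\begin{equation}\label{eq:transversal}
 t(I_r,W)\ge r!\Bigl(\sigma_r(x)-\sum_{i<j}w_{ij}\,\sigma_{r-2}(x^{ij})\Bigr).
\end{equation}
Let $\Phi(y,w)$ be the sum of the right-hand sides of~\eqref{eq:twoparts}
and~\eqref{eq:transversal}, plus $\lambda(1/k+\|y\|^2+2|w|)$. Thus
$\cL(W)\ge\Phi(y,w)$, with equality for the graphons $W_k(\cdot,\cdot)$. For
small $\delta\ge0$, let $\mu(\delta)$ be the value of the program
\[
 (P_\delta)=\begin{cases}
 \text{minimize}&\Phi(y,w)\\
 \text{subject to}&\sum_iy_i=0,\quad w\ge0,\quad\|y\|^2+2|w|=\delta.
 \end{cases}
\]
By Lemma~\ref{lem:program}, its solution is unique up to permuting the parts
and is realized by a graphon $W_k(\cdot,\cdot)$. It remains to show that
every minimizer of $\Psi_r$ is covered by $k$ cliques, and to examine the case
of equality.

\paragraph{Approximate structure.}
Take any sequence of non-negative numbers $\delta\to0$, and for each of them
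a minimizer $W$ of $\Psi_r$ at density $1/k+\delta$. It suffices to prove the
theorem for all sufficiently late terms, and asymptotic notation refers to
this sequence. By the previous paragraph,
\begin{equation}\label{eq:upper}
 \cL(W)\le\mu(\delta)=\cL(T_k)+o(1).
\end{equation}
Since $1/k\le\rho_r$, Theorem~\ref{thm:goodman} shows that every limit point
of the sequence is $T_k$. After a measure-preserving rearrangement, $W-T_k$
therefore tends to zero in the cut norm. It has constant sign on each of the
$k^2$ blocks of $T_k$, so $\|W-T_k\|_1=o(1)$.

Let $U_1,\dots,U_k$ be the parts of $T_k$. Define the profile
$\pi(v)\in[0,1]^k$ of a point $v$ by
$\pi_i(v)=k\int_{U_i}W(v,u)\,\mathrm du$, and let $e_1,\dots,e_k$ be the unit
vectors. Fix a sufficiently small $\gamma=\gamma(k,r)>0$. Let $X$ be the set
of points whose profile has $\ell_1$-distance more than $\gamma$ from every
$e_i$. Define a new partition by placing $v\notin X$ in $V_i$ when
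$\|\pi(v)-e_i\|_1\le\gamma$, and placing $X$ in $V_1$. Markov's inequality
gives $|X|=o(1)$ and $|V_i\mathbin\triangle U_i|=o(1)$. Let $T$ be the graphon
whose cliques are $V_1,\dots,V_k$ and which is zero elsewhere.

\paragraph{Replacing exceptional points.}
Let $W'$ agree with $T$ on all pairs that meet $X$, and with $W$ on all other
pairs. Tuples with at least two points in $X$ contribute $O(|X|^2)$ to
$\cL(W)-\cL(W')$. In a tuple with exactly one point in $X$, the values
between the other points may be replaced by those of $T_k$, at a total cost
$o(|X|)$. It follows that
\[
 \cL(W)-\cL(W')=rk^{1-r}\int_X\bigl(\Lambda(\pi(v))-\Lambda(e_1)\bigr)\,\mathrm dv
 +o(|X|),
\]
where
\begin{equation}\label{eq:Lambda}
 \Lambda(\pi)=\sum_i\pi_i^{r-1}+(r-1)!\left(\sigma_{r-1}(1-\pi_1,\dots,1-\pi_k)
 +\binom{k-2}{r-2}\sum_i\pi_i\right).
\end{equation}
The three terms come from cliques, independent sets and $\lambda\rho$,
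respectively. By Lemma~\ref{lem:profile}, the unit vectors are the only
minimizers of $\Lambda$. By compactness, the integrand is at least a positive
constant on $X$. Since $\|W-W'\|_1\le2|X|$, there is a constant $c_1>0$ with
\[
 \cL(W)-\cL(W')\ge c_1\|W-W'\|_1.
\]

\paragraph{Filling the parts.}
Let $W''=\max\{W',T\}$. Every row of every graphon on the segment from $W'$
to $W''$ is within $L^1$-distance $\gamma$ of the corresponding row of $T$.
Two points of the same part of $T$ have common neighborhood equal to that
part, and common non-neighborhood equal to the other $k-1$ parts. Hence the
derivative of $\cL$ along the segment is the integral of $W''-W'\ge0$ against
a kernel which, on pairs inside a part, equals
\[
 \binom r2k^{2-r}\bigl(1-(k-1)_{r-2}+(k-2)_{r-2}\bigr)+O_{k,r}(\gamma).
\]
Now $(k-1)_{r-2}-(k-2)_{r-2}=(r-2)(k-2)_{r-3}\ge4$. So for small $\gamma$ this
kernel is at most a negative constant. Combining the two modifications, we
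find a constant $c>0$ such that
\[
 \cL(W)\ge\cL(W'')+c\|W-W''\|_1.
\]

\paragraph{Conclusion.}
The graphon $W''$ is covered by $k$ cliques. Its density is $1/k+\delta'$,
where $\delta'\ge0$ and $|\delta-\delta'|\le\|W-W''\|_1=o(1)$.
By~\eqref{eq:upper} and the last assertion of Lemma~\ref{lem:program},
\[
 \mu(\delta)\ge\cL(W)\ge\mu(\delta')+c\|W-W''\|_1
 \ge\mu(\delta)+(c-o(1))\|W-W''\|_1.
\]
Thus $W=W''$ almost everywhere and $\cL(W)=\mu(\delta)$. This proves the
formula for $m_r$.

Moreover, the parameters of $W$ solve $(P_\delta)$, and equality holds in
every term of~\eqref{eq:twoparts}. So, after permuting the parts, $W$ has the
part sizes given by Lemma~\ref{lem:program}, and it vanishes between
different parts other than $V_1,V_2$. Put $p=w_{12}/(x_1x_2)$, which lies in
$(0,1)$ for small $\delta>0$. Equality for $a=1$ and $a=r-1$ says that the
relative degrees between $V_1$ and $V_2$ are almost everywhere $p$. As
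$r-2\ge2$, equality for $a=2$ says that the relative codegrees in $V_2$ of
pairs from $V_1$ are almost everywhere $p^2$. Hence the operator $M$ with
kernel $W-p$ on $V_1\times V_2$ satisfies $MM^*=0$. Therefore $W=p$ on this
block, which proves uniqueness.\qed

\section{Proof of Theorem~\ref{thm:exponent}}

The construction in the next lemma, and the method of counting its cliques,
are due to Brada\v c~\cite{Bradac}. We prove the graphon form that we need.

\begin{lemma}\label{lem:bradac}
Let $q$ be a prime, let $j\ge5$, and put $h=1+2qj\log q$. There is a graphon
$W_0$ with $\rho(W_0)\ge1-1/q$ and $t(I_{j+1},W_0)=0$ such that
\[
 t(K_s,W_0)\le2^s\bigl(4q^{3-j}\bigr)^{s-h}\qquad\text{for all }s\ge h.
\]
\end{lemma}
\begin{proof}
A point is a uniformly random triple $(u,a,b)$ with $u\in[0,1]$,
$a,b\in\mathbb F_q^j$ and $a\cdot b=1$. For $u<u'$, join $(u,a,b)$ to
$(u',a',b')$ when $a\cdot b'\ne0$. The vector $b'$ is uniform among the
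nonzero vectors, so the density is at least $1-1/q$. For an independent set
listed in increasing order of $u$, the matrix $(a_i\cdot b_l)$ is triangular
with unit diagonal. Its rank is at most $j$, so the set has at most $j$
points.

List $s$ random points in increasing order of $u$. The pairs $(a_i,b_i)$
remain independent. Let
\[
 B_i=\{b\ne0:a_l\cdot b\ne0\text{ for all }l<i\}.
\]
The points form a clique exactly when $b_i\in B_i$ for all $i$. Call a vector
$a$ \emph{poor} at step $i$ if it is orthogonal to fewer than $|B_i|/(2q)$
elements of $B_i$.

The set $B_i$ consists of $|B_i|/(q-1)$ punctured lines. A uniformly random
$a\in\mathbb F_q^j$ is orthogonal to each of them with probability $1/q$, and
these events are pairwise independent. If $B_i\ne\emptyset$, Chebyshev's
inequality shows that at most $4q^{j+1}(q-1)/|B_i|$ vectors are poor. There
are $(q^j-1)q^{j-1}$ pairs with $a\cdot b=1$. So, given the earlier pairs,
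the probability that $a_i$ is poor and $b_i\in B_i$ is at most $4q^{3-j}$.

If $a_i$ is not poor, then $|B_{i+1}|\le(1-\frac1{2q})|B_i|$. In a clique all
of $B_1,\dots,B_s$ are nonempty, so this happens at most $h$ times. Summing
over the at most $2^s$ choices for the set of poor steps completes the proof.
\end{proof}

The second lemma follows the argument of Erd\H os and
Szemer\'edi~\cite{ESzem}. To preserve the leading constant, we first pass to
a subgraph whose maximum degree is close to its average degree.

\begin{lemma}\label{lem:exchange}
Let $s\ge r$ and $0<\epsilon\le1$, and suppose that $J=(1+\epsilon)\theta r$
lies in $[1,r]$. If an $n$-vertex graph $G$ satisfies $2e(G)+n\le\theta n^2$
and has no clique of order $s$ and no independent set of order $r$, then
\begin{equation}\label{eq:nbound}
 n\le\frac4\epsilon(\theta r)^{1/\epsilon}
 \left(\frac{er}J\right)^J\left(\frac{2es}J\right)^J.
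\end{equation}
\end{lemma}
\begin{proof}
For $U\subseteq V(G)$ write $f(U)=2e(G[U])+|U|$. Choose a nonempty set $U$
minimizing $f(U)/|U|^{2+\epsilon}$, and let $N=|U|$. Tur\'an's theorem and
comparison with $V(G)$ give
\[
 \frac1r\le\frac{f(U)}{N^2}\le\theta\left(\frac Nn\right)^\epsilon.
\]
In particular, $n\le(\theta r)^{1/\epsilon}N$. If a vertex has degree $\Delta$
in $G[U]$, then deleting it shows that
$f(U)-2\Delta-1\ge f(U)(1-(2+\epsilon)/N)$. Hence
$\Delta\le(1+\epsilon/2)\theta N$.

Let $I$ be a maximum independent set of $G[U]$. On average, a vertex of $U$
has at most $(1+\epsilon/2)\theta r$ neighbors in $I$. By Markov's inequality,
at least $\epsilon N/4$ vertices have at most $J$ neighbors there. Group
these vertices by their neighborhood $S$ in $I$. There are at most $(er/J)^J$
groups.

The group with $S=\emptyset$ is $I$ itself. Any other group has no
independent set of order $|S|+1$, since such a set could replace $S$ in $I$.
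By Theorem~\ref{thm:ramsey}, every group has at most
$\sum_{i\le J}\binom{2s}i\le(2es/J)^J$ vertices. This
proves~\eqref{eq:nbound}.
\end{proof}

We first prove the upper bound on $m_{s,r}(\rho)$. Put
$k=\lceil1/\rho\rceil$ and $j=\lfloor(r-1)/k\rfloor=(1-o(1))\rho r$. As
$L\ge1/\rho\to\infty$, there is a prime $q$ between $L/\log^2L$ and
$2L/\log^2L$. In Lemma~\ref{lem:bradac} we then have $h=o(s)$, and so
\[
 t(K_s,W_0)\le L^{-(1-o(1))\rho rs}.
\]
Let $W$ be the disjoint union of $k$ copies of $W_0$, of measures
$x_1,\dots,x_k$. Its density $\rho(W_0)\sum_ix_i^2$ can take any value in
$[\rho(W_0)/k,\rho(W_0)]$, so we may make it equal to $\rho$. Since $kj<r$, we
have $t(I_r,W)=0$. Also $t(K_s,W)\le t(K_s,W_0)$, as required.

For the lower bound, fix $\epsilon\in(0,1]$ and put
$\theta=(1+2\epsilon)\rho$. Let $n$ be the least integer
violating~\eqref{eq:nbound}. Then $n\ge1/(\epsilon\rho)$ and
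\[
 \log n=(1+O(\epsilon)+o(1))\,\rho r\log(L/\rho).
\]
Let $W$ have density $\rho$, and let $G$ be the $W$-random graph on $n$
vertices. The expectation of $2e(G)+n$ is at most $(1+\epsilon)\rho n^2$, so
$2e(G)+n\le\theta n^2$ with probability at least $\epsilon/3$. In that event
Lemma~\ref{lem:exchange} supplies a clique of order $s$ or an independent set
of order $r$. Therefore
\[
 n^s\bigl(t(K_s,W)+t(I_r,W)\bigr)\ge\epsilon/3.
\]
Taking logarithms and letting $\epsilon\to0$ completes the proof.\qed

\section{Auxiliary optimization}\label{sec:opt}

Throughout this section, $k\ge r\ge4$ are fixed.

\begin{lemma}\label{lem:profile}
The function $\Lambda$ in~\eqref{eq:Lambda} attains its minimum on $[0,1]^k$
exactly at the unit vectors.
\end{lemma}
\begin{proof}
Put $m=r-1\ge3$. Let $Z$ be a sum of independent Bernoulli variables with
means $\pi_1,\dots,\pi_k$. Then
\[
 \Lambda(\pi)=\sum_i\pi_i^m+m!\,\mathbb E\varphi(Z),\qquad\text{where}\quad
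 \varphi(l)=\binom{k-l}{r-1}+l\binom{k-2}{r-2}.
\]
The differences
$\varphi(l+1)-\varphi(l)=\binom{k-2}{r-2}-\binom{k-l-1}{r-2}$ are
non-decreasing in $l$, and
\[
 \varphi(0)-\varphi(1)=\binom{k-2}{r-3}\ge2,\qquad\varphi(1)=\varphi(2),\qquad
 \varphi(3)-\varphi(2)=\binom{k-3}{r-3}\ge1.
\]
Let $\ell(u)=\max\{0,1-m(1-u)\}$. Then $u^m\ge\ell(u)$ on $[0,1]$, with
equality only at $0$ and $1$. Consequently,
\[
 \Lambda(\pi)-\Lambda(e_1)\ge H(\pi):=\sum_i\ell(\pi_i)-1
 +m!\bigl(2\,\mathbb P(Z=0)+\mathbb P(Z\ge3)\bigr).
\]
In each coordinate, $H$ is linear on $[0,1-1/m]$ and on $[1-1/m,1]$. So its
minimum is attained at a point of $\{0,1-1/m,1\}^k$.

If a coordinate of this point equals $1$, then $H\ge0$. Otherwise, suppose
that $l$ coordinates equal $1-1/m$ and the rest vanish. For $l\le2$ we have
$H\ge2\,m!/m^2-1>0$, and for $l\ge3$ we have $H\ge m!\,(2/3)^3-1>0$. Thus
$\Lambda(\pi)\ge\Lambda(e_1)$ everywhere. Equality requires
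$\pi\in\{0,1\}^k$ and $H(\pi)=0$, so exactly one coordinate equals $1$.
\end{proof}

\begin{lemma}\label{lem:program}
For all sufficiently small $\delta\ge0$, the program $(P_\delta)$ has a
unique solution up to permuting the indices. It satisfies
\[
 y_1=y_2,\qquad y_3=\dots=y_k,\qquad w_{12}=\delta/2+O(\delta^2),
\]
and all other $w_{ij}$ are zero. Moreover,
$|\mu(\delta)-\mu(\delta')|=o(|\delta-\delta'|)$ as $\delta,\delta'\to0$.
\end{lemma}
\begin{proof}
For $\delta=0$ the only feasible point is $(0,0)$. Let $\delta>0$, and let
$(y,w)$ be a solution, which exists by compactness. By
Lemma~\ref{lem:taylor}, there are constants $A,B>0$ such that
$\Phi-\Phi(0,0)$ agrees to second order with
\[
 Q(y,w)=A\|y\|^2+B\sum_{i<j}w_{ij}(y_i+y_j).
\]
Comparison with a feasible point having $y=0$ gives
$A\|y\|^2\le O(\delta\|y\|+\|y\|^3+\delta^3)$. Since $\|y\|^2\le\delta$, this
implies $\|y\|=O(\delta)$ and $|w|=\delta/2+O(\delta^2)$.

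Every point $(\hat y,\hat w)$ with $\sum_i\hat y_i=0$, $\hat w\ge0$ and
$|\hat w|=1$ is a limit of feasible points of $(P_\delta)$ multiplied by
$2/\delta$. So every limit point of $(2/\delta)(y,w)$ as $\delta\to0$
minimizes $Q$ on this set.

To find these minimizers, let $d_i$ be the total weight of $\hat w$ on the
pairs containing $i$. For fixed $\hat w$, the unique best choice of $\hat y$
and the resulting value are
\[
 \hat y_i=-\frac B{2A}\Bigl(d_i-\frac2k\Bigr),\qquad
 Q=-\frac{B^2}{4A}\Bigl(\sum_id_i^2-\frac4k\Bigr).
\]
We have $0\le d_i\le1$ and $\sum_id_i=2$. Hence $\sum_id_i^2\le2$, with
equality exactly when $\hat w$ is supported on one pair. After permuting the
indices, we conclude that
\[
 y_l-y_i=\Bigl(\frac B{4A}+o(1)\Bigr)\delta\qquad\text{for }i\le2<l.
\]
For $\{i,j\}\ne\{1,2\}$ it follows that
\[
 \frac{\partial\Phi}{\partial w_{ij}}-\frac{\partial\Phi}{\partial w_{12}}
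 =B(y_i+y_j-y_1-y_2)+O(\delta^2)>0.
\]
If $w_{ij}$ were positive, moving weight from it to $w_{12}$ would decrease
$\Phi$. So $w_{ij}=0$.

Let $F(y,\delta)$ be obtained from $\Phi$ by setting
$w_{12}=(\delta-\|y\|^2)/2$ and all other $w_{ij}=0$. This function is smooth
near the origin, and
\[
 F(y,\delta)=\Phi(0,0)+A\|y\|^2+\tfrac B2\delta(y_1+y_2)
 +O\bigl((\|y\|+|\delta|)^3\bigr).
\]
Hence, for small $\delta$, the function $F(\cdot,\delta)$ is strictly convex
on a fixed ball about the origin in the hyperplane $\sum_iy_i=0$. As
$w_{12}>0$, our solution is a critical point. It is therefore the unique
minimizer $y(\delta)$ on that ball. The same holds for $y(0)=0$.

The function $F$ is invariant under exchanging $y_1,y_2$ and under permuting
$y_3,\dots,y_k$. By uniqueness, so is $y(\delta)$. Finally,
$\partial F/\partial\delta$ vanishes at the origin, so
\[
 \mu(\delta)\le F(y(\delta'),\delta)\le\mu(\delta')+o(|\delta-\delta'|).
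\]
Exchanging $\delta$ and $\delta'$ gives the last assertion.
\end{proof}

\section{Routine computations}\label{sec:calc}

\begin{lemma}\label{lem:pointwise}
Let $m\ge3$ and $b=\binom m2$. For $u\ge0$ and $v\in[0,1]$,
\[
 u^m\max\{0,1-bv\}+\tfrac54b\bigl(u^2v+2(u-1)^2\bigr)\ge1+m(u-1).
\]
\end{lemma}
\begin{proof}
The left-hand side is linear in $v$ on $[0,1/b]$ and non-decreasing on
$[1/b,1]$. So it suffices to consider $v=0$ and $v=1/b$. For $v=0$ the claim
follows from Bernoulli's inequality. For $v=1/b$, put $\xi=u-1$. The
difference between the two sides is
\[
 \tfrac54(m^2-m+1)\xi^2+\bigl(\tfrac52-m\bigr)\xi+\tfrac14.
\]
Its discriminant is $(20-15m-m^2)/4$, which is negative.
\end{proof}

\begin{lemma}\label{lem:coefficient}
If $r\ge4$ and $0<\rho\le\rho_r$, then
$a_r(\rho)\ge\frac43\binom{r-1}2\rho^{r-3}$.
\end{lemma}
\begin{proof}
The left-hand side decreases with $\rho$ and the right-hand side increases,
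so we may take $\rho=\rho_r$. For $r=4$ both sides equal $1$. For $r=5$ the
term $i=4$ contributes $12/25$ to $a_5(1/5)$, while the right-hand side is
$8/25$. For $r\ge6$ we have
\[
 a_r(\rho_r)=\frac{r-1}2\,(r-3)!\,\rho_r^{\,r-3},
\]
and the claim reduces to $(r-3)!\ge\frac43(r-2)$, which holds for $r\ge6$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $k\ge r\ge4$. On the hyperplane $\sum_iy_i=0$, the function $\Phi$ is
smooth near the origin, and its Taylor polynomial of degree two is
\[
 \Phi(0,0)+A\|y\|^2+B\sum_{i<j}w_{ij}(y_i+y_j),\qquad
 A=\binom r2k^{2-r},\quad B=r!\binom{k-3}{r-3}k^{3-r}.
\]
\end{lemma}
\begin{proof}
The only denominators in $\Phi$ are powers of the $x_i$, so $\Phi$ is smooth.
The double sum in~\eqref{eq:twoparts} vanishes to order at least $r-1\ge3$ in
$w$. Using $\sum_iy_i=0$ and $\sum_{i<j}y_iy_j=-\|y\|^2/2$, we get
\begin{align*}
 \sum_ix_i^r&=k^{1-r}+A\|y\|^2+O(\|y\|^3),\\
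 r!\,\sigma_r(x)&=(k)_rk^{-r}-\lambda\|y\|^2+O(\|y\|^3),\\
 r!\,\sigma_{r-2}(x^{ij})&=2\lambda-B(y_i+y_j)+O(\|y\|^2).
\end{align*}
The terms containing $\lambda$ cancel against $\lambda(\|y\|^2+2|w|)$, leaving
the stated polynomial.
\end{proof}

\end{document}
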